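# Reeb Spaces of Bivariate Maps in Near-Linear Output-Sensitive Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mapper and the Joint Contour Net serve as substitutes for the Reeb space of a multivariate map, and Munch and Wang proved that they converge to it. The exact Reeb space has remained expensive. For two functions on a tetrahedral mesh with $n$ simplices, the known bounds are quadratic even when the Reeb space has linear size.

We show that this cost can be avoided. For a generic piecewise-linear map from any compact triangulated 3-manifold to the plane, we compute the Reeb space exactly in expected time $O(n\log^5 n+k\log^4 n)$. Here $k$ counts, with multiplicity, the double points of the Jacobi set inside the Reeb space. The quotient map can then be evaluated in polylogarithmic expected time. For closed orientable manifolds with simple Jacobi edges, the running time is within a polylogarithmic factor of the size of the input plus the size of the output.

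## 1 Introduction

**Motivation and prior work.** A simulation that records two quantities on a tetrahedral mesh $M$ defines a piecewise-linear (PL) map $f:M\to\mathbb R^2$. Its Reeb space [8] has one point for each connected component of each fiber of $f$. In practice it is often replaced by mapper [18] or the Joint Contour Net [4]. Munch and Wang [13] justified this by bounding the interleaving distance between mapper and the Reeb space by the resolution of the cover. A fixed cover can still miss features, and a fine cover is costly. For one function this trade-off can be avoided, since the exact Reeb graph takes $O(n\log n)$ time [14]. For two functions no comparable algorithm has been known.

The first algorithm, by Edelsbrunner, Harer and Patel [8], is quadratic in the bivariate case. So is the worst case of the Jacobi fiber surfaces of Tierny and Carr [19]. Chattopadhyay, Ramamurthi and Saeki [5] stressed that a correct algorithm must find the *double points*, where two Jacobi edges meet the same fiber component. Their bound is also at least quadratic. Hristov et al. [11] traverse the arrangement of all edge images. The most recent algorithm, by Hristov, Hotz and Masood [10], takes $O(sn\log n)$ time for $s$ Jacobi edges.

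These methods examine crossings in the plane that leave no trace in the Reeb space, and there can be quadratically many of them. For example, disjoint thin tetrahedra whose images form a grid have $\Theta(n^2)$ crossings of Jacobi edges and no double points.

Output-sensitive methods exist for related problems. Agarwal et al. [1] maintain the contour tree of a changing planar terrain in logarithmic time per event. Shaul and Halperin [17] compute vertical decompositions in $\mathbb R^3$, where the map is a linear projection. Edelsbrunner et al. [7] describe the events of time-varying Reeb graphs. Parsa [15] updates Reeb graphs on arbitrary complexes, paying for every exchange of two vertex values.

**Contributions.** We compute the Reeb space of a generic PL map from a 3-manifold to the plane in time near-linear in the size of the mesh plus the weighted number of double points (Theorem 4.1). The manifold may have boundary and need not be orientable. We assume nothing about its topology, its vertex degrees or the simplicity of the Jacobi set. To our knowledge, this is the first subquadratic bound for general inputs with small output. It is optimal up to logarithmic factors (Proposition 4.2).

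Our representation of fibers adapts the interface path of a planar bipolar orientation, as used by Kenyon, Miller, Sheffield and Wilson [12], to surfaces with saddles. We also use tournament trees [2], the division of time familiar from offline dynamic algorithms [9], plane sweep [3], persistent search trees [16], and the standard idea of contracting a list in random order.

## 2 Topological Notions

Throughout, $M$ is a compact triangulated 3-manifold with $n$ simplices, and $f:M\to\mathbb R^2$ is linear on each simplex. We write $\deg v$ for the number of simplices containing a vertex $v$, so $\sum_v\deg v=O(n)$.

The coordinates $(t,y)$ of the plane are called *time* and *height*. An *event point* is the image of a vertex or a crossing of two edge images. We assume that $f$ is *generic*: no three vertex images are collinear, no three edge images cross at one point, and distinct event points have distinct times. The last condition can be arranged by an infinitesimal rotation. Times other than event times are *ordinary*.

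**Reeb space.** The Reeb space $\mathcal R$ is the quotient of $M$ that collapses each component of each fiber to a point. The map factors as $f=\bar f\circ q$, with $q:M\to\mathcal R$ and $\bar f:\mathcal R\to\mathbb R^2$.

**Jacobi edges.** The image of an edge $e$ lies on the graph of a linear function $h_e(t)$. A triangle containing $e$ is *upper* or *lower* according to the side of this line to which it maps. These triangles form a cycle around an interior edge, and a path around a boundary edge. A *wedge* of $e$ is a maximal run of upper triangles or of lower triangles. Let $\mu(e)$ be the number of wedges, so $\sum_e\mu(e)=O(n)$. The edge is *regular* if $\mu(e)=2$, and is a *Jacobi edge* otherwise [6].

A crossing of the images of two Jacobi edges is a *double point* if the two points above it on these edges have the same image under $q$. Otherwise it is a *false crossing*. We set

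$$k=\sum_{\text{double points }\{e,e'\}}\big(\mu(e)+\mu(e')\big).$$

If the Jacobi edges are simple ($\mu\le4$), or if edge degrees are bounded, then $k$ is the number of double points up to a constant factor.

**Local structure.** Cut the plane along the edge images and the vertical lines through event points. Over each open cell, all fibers meet the same simplices. This makes $\mathcal R$ a finite polyhedral complex whose closed cells are embedded by $\bar f$; see [8].

A point of $\mathcal R$ is *special* if it is the image of a vertex or comes from a double point. Moving a fiber upward across an edge only replaces its passages through the lower wedges by passages through the upper wedges. At a regular edge, this preserves components. We therefore have the following standard description near a point $\xi$ that is not special.

- **(L1)** If $\xi$ is not on the image of a Jacobi edge, then $\bar f$ is a local homeomorphism at $\xi$.
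- **(L2)** If $\xi\in q(e)$ for a Jacobi edge $e$, then a neighborhood of $\xi$ consists of half-discs, called *pages*, glued along $q(e)$. Each wedge of $e$ maps locally into one page, and each page receives at least one wedge.

At an ordinary time $t$, the set $\mathcal R_t=\bar f^{-1}(\{t\}\times\mathbb R)$ is thus a graph. We call its edges *branches*. Each branch rises from one Jacobi edge, its *floor*, to another, its *ceiling*.

## 3 Combinatorial Notions

**Oriented double.** Take two copies of each tetrahedron, one with each orientation. Across an interior triangle, glue the copies whose orientations are coherent. Along a boundary triangle, glue the two copies of its tetrahedron to each other. The result $\widetilde M$ is closed and oriented, and we pull $f$ back to it.

An interior edge has two lifts with the same cycle of triangles. A boundary edge has one lift, around which its path of triangles is doubled. So a lift of a regular edge has two wedges. A lift of a Jacobi edge has either one wedge (an *extremum*) or at least four (a *saddle*). The lifts of $e$ have at most $2\mu(e)$ wedges in total, each lying over a wedge of $e$.

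Over a point off the edge images, the fiber in $\widetilde M$ is a union of circles. Each circle maps onto a fiber component in $M$, and every component arises in this way.

**Slices.** At an ordinary time $t$, the part of $\widetilde M$ over $\{t\}\times\mathbb R$ is a closed oriented surface $S_t$. Edges, triangles and tetrahedra cut it into *slice vertices*, *slice edges* and *faces*. No slice edge is horizontal, and each face has a unique top and bottom. A slice edge $g$, directed upward, has a left face $L(g)$ and a right face $R(g)$.

At a slice vertex $w$, list each wedge from left to right. We write $d_1,\dots,d_r$ for a lower wedge and $u_1,\dots,u_s$ for an upper wedge. The face $R(d_i)=L(d_{i+1})$ has top $w$, and the face $R(u_j)=L(u_{j+1})$ has bottom $w$. At an extremum the indices are cyclic, with a fixed starting point.

At any other vertex, a lower wedge $D$ has two neighboring upper wedges. The wedge $U^+(D)$ satisfies $R(d_r)=R(u_s)$, and the wedge $U^-(D)$ satisfies $L(d_1)=L(u_1)$. They coincide at a regular vertex.

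**First-return maps.** For a permutation $\sigma$ and a set $U$, let $\sigma^U$ be the permutation obtained by deleting the elements outside $U$ from the cycles of $\sigma$.

## 4 Main Results Overview

**Output.** Number the wedges of the Jacobi edges of $M$ by distinct positive integers. The *name* of a branch is the pair $(W,W')$, where $W$ is the wedge of its floor with the largest number among those mapping into the branch. The wedge $W'$ of its ceiling is chosen in the same way. At a given time, distinct branches have distinct names.

A *tile* is a name together with a maximal closed interval $I$ of positive length such that the name occurs at every ordinary time in $I$. With floor $e$ and ceiling $e'$, its trapezoid is

$$\{(t,y): t\in I,\ h_e(t)\le y\le h_{e'}(t)\}.$$

Take the disjoint union of these trapezoids and of the segments $f(e)$ for all Jacobi edges $e$. Form a space $Y$ by the following rules.

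- **(G1)** Glue the bottom and top of each trapezoid to the segments of its floor and ceiling.
- **(G2)** Suppose one tile ends and another begins at the time of an event point $(t_0,y_0)$. If their names have the same first wedge, glue the closures of the parts of their vertical sides below $y_0$. If they have the same second wedge, do the same above $y_0$.

We work in the real RAM model.

**Theorem 4.1 (Output-Sensitive Computation of Reeb Spaces).** *Let $f:M\to\mathbb R^2$ be a generic PL map on a compact triangulated 3-manifold with $n$ simplices.*

1. *There are $O(n+k)$ tiles, and $Y$ is homeomorphic to $\mathcal R$ by a map that preserves the projection to $\mathbb R^2$.*
2. *A Las Vegas algorithm computes $Y$ in expected time $O(n\log^5n+k\log^4n)$.*
3. *Within the same bound it builds a structure that, given $x\in M$ and a tetrahedron containing $x$, returns a tile containing $q(x)$ in expected time $O(\log^3n)$.*

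Expectations are over the random choices of the algorithm only.

**Proposition 4.2.** *If $M$ is closed and orientable and all Jacobi edges are simple, then every triangulation of $\mathcal R$ has at least $k/8$ vertices.*

**Summary.** Section 5 represents the fibers as cycles of a permutation that does not change across regular edges. Section 6 converts it into a permutation of elements called *ports*, each with a bounded number of possible neighbors at any time. Section 7 deletes the ports, short-lived ones first. A cycle reveals its branch when it has shrunk to a single port. The main estimate, Lemma 7.1, shows that the description stays small throughout. Section 8 assembles the Reeb space.

## 5 Fibers as Cycles of a Permutation

Direct each slice edge upward and each face from its top to its bottom, and call both *arcs*. Let $p=(t,y)$, where $t$ is ordinary and $y$ is not the height of a slice vertex. An arc is *active* if it spans the height $y$. Define $\psi_p$ on all arcs by the following transitions at each slice vertex $w$:

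$$d_i\mapsto R(d_i)\quad(i<r),\qquad\qquad R(u_j)\mapsto u_{j+1}\quad(j<s),$$

$$d_r\mapsto\begin{cases}\text{the first edge of }U^+(D)&\text{if $w$ is above $y$},\\ \text{the first edge of }U^-(D)&\text{if $w$ is below $y$}.\end{cases}$$

At an extremum only the first line is used, for all indices cyclically. At each vertex the transitions match incoming arcs with outgoing arcs, so $\psi_p$ is a permutation. It depends on $y$ only at saddles.

**Lemma 5.1.** *If a cycle of $\psi_p$ has active arcs, they are exactly the slice edges and faces met by one circle of the fiber over $p$, in order.*

*Proof.* We claim that if the top $w$ of a slice edge $g$ is above $y$, then the orbit of $g$ reaches $R(g)$ through arcs lying entirely above $y$. Use downward induction on the height of $w$. The claim is immediate unless $g=d_r$ and $w$ is not an extremum. In that case the orbit goes to the edge $u_1$ of $U^+(D)$. By induction it continues as

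$$u_1\rightsquigarrow R(u_1)\to u_2\rightsquigarrow\dots\to u_s\rightsquigarrow R(u_s)=R(d_r),$$

and all intermediate arcs lie above $y$.

Similarly, if the bottom of $g$ is below $y$, then the orbit of $L(g)$ reaches $g$ through arcs lying entirely below $y$. Here we use upward induction. The nontrivial case is the first edge $u_1$ of a wedge $U^-(D)$, where

$$L(u_1)=L(d_1)\rightsquigarrow d_1\to L(d_2)\rightsquigarrow\dots\rightsquigarrow d_r\to u_1.$$

So the active arcs before and after an active edge $g$ are $L(g)$ and $R(g)$. These are its neighbors along the fiber. ∎

**Stubs and levels.** Let $\varepsilon>0$ be infinitesimal. Consider a wedge in $\widetilde M$ lying over wedge number $i$ of a Jacobi edge $e$. Its *stub* is the top piece of $d_r$ if the wedge is lower, and the bottom piece of $u_1$ if it is upper. The stub has vertical length $i\varepsilon$. We subdivide the slice edge at the free end of the stub, called its *tip*. Tips are regular vertices, so Lemma 5.1 still applies.

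The *levels* of $e$ are the function $h_e$ and the heights $h_e\pm i\varepsilon$ of the tips of its stubs. Levels are compared lexicographically. A tip level determines its wedge in $M$. We say that a level *passes through* a point if the image of its edge does.

**Strands.** The only transitions that depend on $y$ lead from a lower stub to an upper stub at the same saddle. A *strand* is a stub, or a maximal path of $\psi_p$ that contains no stub. Strands do not depend on $y$, and their ends lie on levels. An end is *high* if it is above $y$ and *low* otherwise. A strand *straddles* $y$ if it has one end of each kind. It is then *rising* or *falling*.

**Lemma 5.2.** *Every arc lies in a strand. A cycle of $\psi_p$ has an active arc if and only if it contains a straddling strand.*

*Proof.* A straddling strand contains an active arc. Conversely, suppose that a cycle $\Gamma$ has an active arc but no stub end above $y$. Then $\Gamma$ remains a cycle when $y$ increases.

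Let $w$ be a highest vertex on $\Gamma$. The cycle enters $w$ along a lower edge. By Lemma 5.1, applied just below $w$, it contains every edge of that wedge. If $w$ were not a maximum, it would continue upward from $d_r$. So $w$ is a maximum and $\Gamma$ contains its stub, a contradiction.

Symmetrically, $\Gamma$ has a stub end below $y$, so it contains a straddling strand. Finally, a cycle with no stub would be a cycle for all $y$ and would have an active arc for some $y$. We have just excluded this. ∎

**Lemma 5.3.** *Let $z$ be a false crossing of $e$ and $e'$. There is a set $X$ of strands, invariant under $\psi_p$ for all $p$ near $z$, such that no strand in $X$ has an end on a level of $e'$, and no strand outside $X$ has an end on a level of $e$.*

*Proof.* The permutation is constant in each of the four sectors around $z$. Suppose that in some sector a cycle $\Gamma$ contains stubs of both edges.

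If $e$ lifts to saddles, then $\Gamma$ runs along an entire lower slice edge and an entire upper slice edge at a lift of $e$. One of them is active. If $e$ lifts to extrema, then $\psi_p$ does not depend on the side of $e$. In that case we move to the side where the slice edge containing the stub is active. We treat $e'$ in the same way.

By Lemma 5.1, throughout some sector one fiber component meets both a triangle at $e$ and a triangle at $e'$. Letting $p\to z$, continuity of $q$ shows that $z$ is a double point. This is a contradiction.

Now fix a sector, and let $X$ consist of the strands on cycles that contain a stub of $e$. It contains all stubs of $e$ and none of $e'$. Changing the sector only rematches the stubs of $e$ among themselves and those of $e'$ among themselves. So $X$ is invariant in every sector. Every end of a strand is an end of a stub on the same cycle, which proves the last assertion. ∎

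**Changes in time.** Arcs are labeled by triangles and tetrahedra of $\widetilde M$. The transitions at a slice vertex are determined by the wedges of the corresponding edge, so they are fixed for the whole time range of that edge. The same holds for its stubs.

Strands therefore change only at the time of a vertex $v$. Then $O(\deg v)$ transitions are removed or created. We regard every strand that contains such a transition, or has one at an end, as replaced by a new strand. Storing strands as balanced trees of arcs, we compute their entire history by splits and joins in $O(n\log n)$ time.

## 6 A Sparse Representation and Its Construction

For a strand $Q$, let $\alpha(Q)$ be its successor when its last end is high, and $\beta(Q)$ its successor when that end is low. Both are permutations of the strands and are independent of $y$.

Cut each cycle of $\alpha$ open and store it at the leaves of a balanced binary tree. Do the same for $\beta$. At the time of a vertex $v$, these trees undergo $O(\deg v)$ splits and joins. We replace a tree node by a new one whenever its subtree changes. This creates $O(n\log n)$ nodes in total, each with a *lifetime* bounded by two vertex times.

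**Ports.** The *ends* of a tree node $x$ are the ends of the strands below it, in order. A node of an $\alpha$-tree is *blocked* at $p$ if it has a low end. It has two ports:

- $\mathrm{in}(x)$ is *present* if $x$ is blocked and its first end is high;
- $\mathrm{out}(x)$ is *present* if $x$ is blocked and its last end is high.

For $\beta$-trees, exchange high and low in all three definitions. For an internal node $x$ with left and right children $x_1,x_2$, define $\sigma_p$ on present ports by

$$\mathrm{in}(x)\mapsto\begin{cases}\mathrm{in}(x_1)&x_1\text{ blocked},\\ \mathrm{in}(x_2)&\text{otherwise},\end{cases}\qquad \mathrm{out}(x_1)\mapsto\begin{cases}\mathrm{in}(x_2)&x_2\text{ blocked},\\ \mathrm{out}(x)&\text{otherwise},\end{cases}\qquad \mathrm{out}(x_2)\mapsto\mathrm{out}(x).$$

At a root $x$, set $\mathrm{out}(x)\mapsto\mathrm{in}(x)$. At a leaf $x$, set $\mathrm{in}(x)\mapsto\mathrm{out}(x')$, where $x'$ is the other leaf holding the same strand.

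The *base* of $\mathrm{in}(x)$ is the first strand below $x$. If the port is present, its *owner* is the first straddling strand below $x$. For $\mathrm{out}(x)$, replace first by last.

**Lemma 6.1.** *The map $\sigma_p$ permutes the present ports. Its cycles arise from the cycles of $\psi_p$ with active arcs by replacing each straddling strand with the ports it owns and deleting all other strands. The base and owner of a present port lie on the same cycle of $\psi_p$.*

*Proof.* After a rising strand $Q$, the cycle follows $\alpha$ to the next straddling strand $Q'$, which is falling.

Suppose that $Q'$ is to the right of $Q$ in their $\alpha$-tree. The rules lead up through the out-ports of the ancestors of $Q$ that do not contain $Q'$. They then lead down through the in-ports of the ancestors of $Q'$ that do not contain $Q$. If $Q'$ is to the left of $Q$, the rules lead up to the root and down through all ancestors of $Q'$.

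In both cases these are exactly the out-ports owned by $Q$ and the in-ports owned by $Q'$. The leaf rule then passes to the $\beta$-tree, where the same argument applies. Finally, in an $\alpha$-tree all ends between the base and the owner are high, so $\psi_p$ follows $\alpha$ between them. The case of $\beta$ is symmetric. ∎

In particular, a cycle of ports is determined by the trees, the corresponding cycle of $\psi_p$, and which of its ends are high. Crossings that involve a regular edge affect none of these, and we ignore them until Section 8.

**Ranks.** The ports of leaves that hold stubs are called *permanent*. They are present only where their stub is active. Number the vertex times $0,1,2,\dots$. Cut the lifetime of every other port into $O(\log n)$ intervals of the form $[i2^j,(i+1)2^j]$. From now on each piece is a separate port, of *rank* $j$. There are $O(\log n)$ ranks and $O(n\log^2n)$ ports.

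**Lemma 6.2.** *Let $z$ be an event point with time $t_0$.*

1. *Let $V$ be the set of ports alive on both sides of $t_0$, and let $\ell$ be a level at time $t_0$ that does not pass through $z$. Then $\sigma^V$ just above $\ell$ is the same immediately before and after $t_0$. The same holds just below $\ell$.*
2. *If $z$ is a false crossing of $e$ and $e'$, the ports split into two classes that are invariant near $z$. In the first, presence and successors depend only on the position of $p$ among the levels of $e$. In the second, they depend only on its position among the levels of $e'$.*

*Proof.* At a crossing, the trees and the set of levels below $\ell$ do not change, which gives (1).

Suppose that $z$ is the image of a vertex. By genericity, the two points being compared have the same active triangles, tetrahedra and stubs, in the same cyclic orders along the fibers. A surviving strand straddles at both points or at neither. If it straddles, it contains an arc that is active at both. By Lemma 5.1, the surviving straddling strands form the same cycles at the two points.

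The subtree of a surviving tree node is unchanged. So a port in $V$ has the same presence and the same surviving owner at both points. The surviving ports of one owner also keep their order. Now (1) follows from Lemma 6.1.

For (2), split the ports according to whether their base lies in the set $X$ of Lemma 5.3, and apply Lemma 6.1. ∎

## 7 Contracting the Cycles

Let $U$ be a set of ports. For $a,b\in U$, a level $\ell$ and an ordinary time $t$, put

$$D^U(a,b,\ell;t)=[\sigma^U(a)=b\text{ just above }\ell]-[\sigma^U(a)=b\text{ just below }\ell].$$

Here a bracket is $1$ if the ports are present and the statement holds, and $0$ otherwise. We set $D^U=0$ where it is not otherwise defined, and write $D$ when $U$ contains all ports.

A triple $(a,b,\ell)$ with a nonzero value is a *break* at time $t$. No port is present below all levels, so the breaks determine $\sigma^U$. The algorithm stores only the jumps of the step functions $D^U(a,b,\ell;\cdot)$, in a dictionary accessible from both $a$ and $b$.

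For the analysis, take the maximal time intervals on which one of these functions is a nonzero constant. Cut them at the double points on the edge of $\ell$, and call the pieces *records*. Every stored jump is at an end of a record.

A set $U$ is *of stage $j$* if it contains all permanent ports, all ports of rank greater than $j$, and no port of rank less than $j$. The *walls* of stage $j$ are the vertex times whose number is divisible by $2^j$. Put

$$C=n\log^2n+k\log n.$$

**Lemma 7.1.** *Let $U$ be of stage $j$. At an event time that is not a wall, $\sigma^U$ is unchanged on each side of every level that misses the event point. Away from walls, records end only at endpoints of their edge and at double points on it. The total number of records is $O(C)$.*

*Proof.* At a vertex time that is not a wall, the only ports of $U$ that begin or end are permanent ports of edges at that vertex. These are not present next to any other level. At a crossing, no port begins or ends. The first assertion follows from Lemma 6.2(1). By Lemma 6.2(2), no break changes at a false crossing. This gives the second assertion.

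To count records, we make three observations at a fixed ordinary time.

(i) *Each port takes part in $O(1)$ breaks of $\sigma$, and the levels of an edge $e$ carry $O(\mu(e)\log n)$ breaks of $\sigma$.* Each port appears in $O(1)$ rules. The rules at a tree node compare $y$ with $O(1)$ levels, all of which are ends of that node. There are $O(\mu(e))$ strand ends on levels of $e$, and each strand has $O(\log n)$ ancestors.

(ii) *On any level, $\sigma^U$ has at most as many breaks as $\sigma$.* A positive break of $\sigma^U$ comes from a first-return path that exists above the level and not below it. One step of that path is a positive break of $\sigma$. Distinct first-return paths share no step. Negative breaks are symmetric.

(iii) *If a set $A$ omits $m$ living ports, then $D^A$ and $D$ differ on $O(m)$ triples.* We obtain $\sigma^A$ by removing the steps that touch omitted ports and adding one step for each detour through them. By (i), the removed steps have $O(m)$ breaks. A detour that exists on only one side of a level contains one of these broken steps. Detours on the same side share no step, so they also contribute $O(m)$ breaks.

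By (i) and (ii), a total of $O(n\log n)$ record ends lie at endpoints of edges, and $O(k\log n)$ lie at double points.

It remains to count record ends at a wall $t_0$, on levels that miss the event point. Let $m$ be the number of ports, in $U$ or not, that begin or end at $t_0$. Let $V$ be as in Lemma 6.2. A port outside $U$ has rank at most $j$, so its lifetime cannot extend across $t_0$. Hence on either side of $t_0$, both $U$ and $U\cap V$ omit at most $m$ living ports.

By (iii), $D^U$ and $D^{U\cap V}$ differ on $O(m)$ triples on either side. By Lemma 6.2(1), $D^{U\cap V}$ does not change at $t_0$ on the levels in question. So there are $O(m)$ such record ends at $t_0$. Every port begins once and ends once, and the sum over all walls is $O(n\log^2n)$. ∎

**Lemma 7.2.** *The jumps of $D$ can be computed in $O(C\log n)$ time.*

*Proof.* A node $x$ of an $\alpha$-tree is blocked exactly when $y$ is above the lower envelope of its ends. During the lifetime of $x$, this envelope passes from one level to another only at a crossing of two Jacobi edges $e,e'$. Just below the envelope all ends of $x$ are high, so its strands lie on one cycle of $\psi_p$. By Lemma 5.3 the crossing is a double point. Only $O(\mu(e)\log n)$ living nodes have an end on a level of $e$.

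Thus the envelopes have $O(k\log n)$ breakpoints in total. The same holds for the upper envelopes in the $\beta$-trees. We compute the envelope of each node by merging those of its children over its lifetime. A child has only one parent at any time, so each breakpoint is used in one merge.

Each rule involves $O(1)$ envelopes and ends, from which we read off its breaks. We cut these where their ports were cut into ranked pieces. By observation (i), this adds $O(1)$ cuts per port. Altogether there are $O(C)$ operations, each taking $O(\log n)$ time. ∎

**Algorithm.** Start with the set $U$ of all ports. For $j=0,1,2,\dots$, delete the ports of rank $j$ in uniformly random order. When deleting $a$, find at each time the maximal height intervals on which $\sigma^U(a)=a$. *Report* the two levels bounding each such interval, together with the time interval over which this pair persists.

**Lemma 7.3.** *If $U$ is of stage $j$ and a port $a\in U$ of rank $j$ takes part in $s$ records, then deleting $a$ takes $O((s+1)\log n)$ time and produces $O(s)$ reports.*

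*Proof.* For $b,c\neq a$ we have

$$[\sigma^{U\setminus\{a\}}(b)=c]=[\sigma^U(b)=c]+[\sigma^U(b)=a]\,[\sigma^U(a)=c].$$

So we must remove the jumps involving $a$ and add those contributed by the product terms, discarding any that cancel.

Sweep over the lifetime of $a$, keeping its incoming and outgoing breaks sorted by level, both separately and together. The predecessor and successor of $a$ at any height can then be found in $O(\log n)$ time. A product term can break only at a level in the list. Its breaks there are determined by the predecessor and successor on the two sides.

The list changes only at stored jumps and at crossings of adjacent levels. We detect the latter as in [3]. By Lemma 6.2(2), a port never has breaks on both edges of a false crossing. Hence every crossing in the sweep is a double point.

There is no wall in the interior of the lifetime of $a$. By Lemma 7.1, an event in the interior therefore affects only the levels through the event point. We remove those levels, insert the ones present after the event, and recompute the product terms and reports there. Each break handled in this way is at an end of a record. The same is true at the two ends of the lifetime of $a$. The work is thus $O(\log n)$ per record. ∎

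**Lemma 7.4.** *At an ordinary time, the reported pairs are exactly the pairs of tip levels of the names of branches.*

*Proof.* Call a cycle of $\psi_p$ *free* if it has an active arc but no active stub. By Lemma 6.1, free cycles correspond to cycles of $\sigma_p$ without permanent ports. So a port is a fixed point when it is deleted exactly if it is the last port deleted from a free cycle.

Let $\Gamma$ be free at height $y$, and let $a$ be its last port. Let $y^-<y<y^+$ be the nearest heights of stub ends on $\Gamma$. They exist by Lemma 5.2. Throughout $(y^-,y^+)$, the cycle $\Gamma$ and its cycle of ports are unchanged.

Since no stub of $\Gamma$ is active, $y^+$ is the lower end of a stub on $\Gamma$. We show that this is a lower stub.

- An upper stub at a saddle is preceded on $\Gamma$ by a lower stub. That stub would be active or would have an end in $(y,y^+)$.
- At a minimum, $\psi$ does not change, and the active arcs of $\Gamma$ just above it form the small circle around it. So $\Gamma$ would have no active arc just below $y^+$.

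Both are impossible. Hence $y^+$ is the tip level of a lower wedge $W'$. The permutation $\psi$ does not change at a tip. Just above $y^+$, the cycle $\Gamma$ therefore persists, is no longer free, and carries a fiber through $W'$. This fiber meets no wedge of the same edge with a larger number, since its longer stub would already be active below $y^+$. Symmetric statements hold at $y^-$, for an upper wedge $W$.

As the height varies in $(y^-,y^+)$, the fiber carried by $\Gamma$ follows a branch. Indeed, at a regular vertex the two faces between its wedges stay active, and the fiber cannot reach a Jacobi edge without first meeting a stub. This branch has the name $(W,W')$.

Just outside $(y^-,y^+)$, the base of $a$ still lies on $\Gamma$. So $a$ is either absent or on a cycle with a permanent port. The reported interval is therefore exactly $(y^-,y^+)$.

Conversely, take a point of any branch away from all levels and slice vertices. Its fiber component lifts to a circle, which is carried by a free cycle. So the branch is reported. ∎

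## 8 Geometric Representation

**Lemma 8.1.** *There are $O(n+k)$ tiles, and $Y$ is homeomorphic to $\mathcal R$ over $\mathbb R^2$.*

*Proof.* Between consecutive event times, each branch keeps its name and sweeps out a union of 2-cells of $\mathcal R$. It thus gives a continuous section of $\bar f$ over a closed trapezoid. We compare these sections at an event point $(t_0,y_0)$.

The set $\mathcal R_{t_0}$ has at most one special point $\zeta$, and its height is $y_0$. Remove $\zeta$ and the images of the Jacobi edges from $\mathcal R_{t_0}$. What remains is a collection of open vertical segments, which we call *seams*. At most one end of a seam is $\zeta$.

By (L1), a seam borders one branch on its left and one on its right. If its lower end is not $\zeta$, then by (L2) these branches have the same first wedge. Conversely, suppose that branches on opposite sides have the same first wedge and that their floor point at $t_0$ is not $\zeta$. Then both border the seam leaving the page of that wedge. This seam is either their entire side or ends at $\zeta$. The same statements hold for upper ends and second wedges.

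It follows that branches with the same name agree along their entire common side, so each tile maps continuously to $\mathcal R$. It also follows that the identifications (G2) hold in $\mathcal R$, and that the two sides of every seam are identified in $Y$. With (G1), we obtain a continuous surjection $Y\to\mathcal R$ of compact polyhedra. It is injective over all points that are not special.

Let $\zeta$ be special. Its preimage in $Y$ is finite, and $Y$ has no isolated points. If there were two or more preimages, then $N\setminus\{\zeta\}$ would be disconnected for every sufficiently small connected open neighborhood $N$ of $\zeta$. But $q^{-1}(N)$ is a connected open subset of a 3-manifold, and $q^{-1}(\zeta)$ is a polyhedron of dimension at most one. So $q^{-1}(N\setminus\{\zeta\})$ is connected, a contradiction. The map is therefore a homeomorphism.

To count tiles, note that a tile beginning at $t_0$ has $\zeta$ on its left side. Either its floor point is $\zeta$, or it borders a seam with upper end $\zeta$. There is at most one tile of the first kind for each wedge of a Jacobi edge through $\zeta$.

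For the second kind, consider the fiber component on the seam just below $\zeta$. If $\zeta=q(v)$, it meets a tetrahedron containing $v$. If $\zeta$ is a double point of $e$ and $e'$, it passes through a lower wedge of one of them. Distinct components use distinct tetrahedra or wedges. So $O(\deg v)$ or $O(\mu(e)+\mu(e'))$ tiles begin at $t_0$. The total is $O(n+k)$. ∎

**Proof of Theorem 4.1.** Part (1) is Lemma 8.1.

For (2), we initialize by Lemma 7.2 and run the algorithm of Section 7. Suppose that $r$ ports of the current rank remain. There are $O(C)$ records by Lemma 7.1, and each involves at most two ports. The next port is uniformly random, so it takes part in $O(C/r)$ records in expectation. By Lemma 7.3, one rank costs

$$\sum_r O\big((C/r+1)\log n\big)=O(C\log^2n)$$

in expectation. All ranks together cost $O(C\log^3n)=O(n\log^5n+k\log^4n)$.

By Lemma 7.4, we obtain the tiles by sorting the reports and merging the time intervals with the same name. Sorting the ends of tiles by wedge and time gives the identifications (G2). These steps fit within the same bound. The output is correct for every deletion order.

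For (3), keep the history of all tree pointers and envelopes, and make the sweep lists of Lemma 7.3 persistent [16]. Perturb $x$ symbolically into the interior of its tetrahedron, so that $p=f(x)$ has an ordinary time and avoids all edge images. Take $\varepsilon$ smaller than this perturbation. A lift of the tetrahedron is then an active arc on a free cycle.

Find the strand containing this arc. If the strand does not straddle, walk up and down its $\alpha$-tree or $\beta$-tree, according as its ends are high or low. The envelopes guide this walk to the next straddling strand. These searches take $O(\log^2n)$ time and give a port on the cycle.

Now repeatedly move to the successor that the current port had at $p$ when it was deleted, until reaching a fixed point. Each step takes $O(\log n)$ time. The ports visited are the successive maxima of the deletion order along the cycle. Since the order within a rank is random, we visit $O(\log n)$ ports of each rank in expectation.

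The fixed point gives the name of the branch by Lemma 7.4, and a binary search gives the tile. By continuity, the closed tile also contains the image of the unperturbed point. The expected time is $O(\log^3n)$. ∎

**Proof of Proposition 4.2.** On a closed orientable surface, a simple saddle merges two level circles or splits one into two. So a Jacobi edge has one or three pages at each point that is not special. No such point has a neighborhood homeomorphic to the plane. The images of the Jacobi edges therefore lie in the 1-skeleton of every triangulation of $\mathcal R$. Four arcs of these images meet at a double point, which must then be a vertex. Each double point contributes at most $8$ to $k$. ∎

## 9 Discussion

Munch and Wang [13] bounded the error made by replacing the Reeb space with mapper. For bivariate data on volumes, Theorem 4.1 shows that the exact object can be computed in time near-linear in the mesh and its double points. Since $q$ has connected fibers, $f^{-1}(A)$ and $\bar f^{-1}(A)$ have the same components for every open set $A$. The output therefore determines their categorical Reeb space, and with it the mapper of every cover.

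The result has limits. With boundary, non-orientability or multiple saddles, $k$ measures the Reeb space together with its Jacobi structure, and we do not claim that it is a lower bound for the bare space. We have not optimized the logarithmic factors or implemented the algorithm. Lemma 5.1 uses the fact that fibers are curves on a surface, so it does not apply to higher-dimensional domains. Whether a near-linear output-sensitive algorithm exists for such domains, or for maps to $\mathbb R^d$ with $d\ge3$, remains open.
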